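\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\def\E{\mathbb{E}}
\def\hv{\boldsymbol{h}}
\def\xv{\boldsymbol{x}}
\def\Ent{\mathsf{H}}
\def\ent{\mathsf{h}}

\begin{document}
\sloppy

\title{A Short Proof of the Near-Optimality of\\ Coded Caching with Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the $K$-user cache-aided MISO broadcast channel (BC) with delayed channel state information at the transmitter (CSIT). For this channel, Zhang and Elia showed that the delivery time $H_K-H_{K\gamma}$ is achievable and is within a factor of 4 of the optimal, where $\gamma$ is the fraction of the library that fits in one cache. We give a short proof of their theorem which uses only textbook facts about entropy. The lower bound is one telescoping sum, and one application of the trapezoid rule compares it with the achievable time. There is no parameter to optimize, no division into cases, and no numerical evaluation. The same argument gives a factor of 2.
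\end{abstract}

\section{Introduction}

Coded caching \cite{MN} turns individual requests into messages that are each wanted by several users, and the Maddah-Ali--Tse (MAT) scheme \cite{MAT} delivers such messages efficiently with outdated CSIT. Zhang and Elia \cite{ZE} joined the two methods and proved that the result is optimal within a factor of 4. Their converse pools the caches of $s$ users and invokes a degrees-of-freedom bound from \cite{CYOG} for a BC with a parallel multicast link. They then choose $s$ and estimate the gap separately in three ranges of cache sizes. The same bound and constant appear in \cite{ZEfull}. A factor of 2 is announced in the abstract of the preliminary report \cite{ZErep}, whereas the later papers state 4 in general, and 2 in the limit of many users and small caches \cite{ZEsmall}.

The proof given here does not pool the caches. It reveals them one at a time, so that the $k$th user is credited with only $k$ of them. Each user then contributes one nonnegative term to the lower bound, and these terms dominate a trapezoid sum for $\frac12\log(1/\gamma)$. This removes both the imported bound and the case analysis.

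The ingredients have the following origins. The scheme is that of \cite{ZE}, built from \cite{MN,MAT}, and we only condense its description and analysis. The weights $1/k$ come from \cite{MAT}, and the use of statistically equivalent outputs follows \cite{VV}. The closest converse is due to Ghorbel, Kobayashi and Yang \cite{GKY}, who telescope weighted entropies with caches in the conditioning, for specific uncoded placements. Arbitrary placements were handled by averaging over the requests in \cite{WLG,WSW,YMA} for a shared link, and in \cite{SWY} for degraded BCs. Our contribution is to combine these two converse arguments in a form from which the gap can be read off directly.

\subsection{Caching-aided broadcast channel model}

A transmitter with $K$ antennas holds a library $W=(W_1,\dots,W_N)$ of independent, uniformly distributed files of $f$ bits each, and serves $K\le N$ single-antenna users. Before any request is made, user $k$ stores a cache $Z_k$ of $Mf$ bits, which may be any function of $W$. It then requests a file $W_{R_k}$. In channel use $t=1,\dots,n$ it receives
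\[
y_{k,t}=\hv_{k,t}^T\xv_t+z_{k,t},
\]
where the $z_{k,t}$ are i.i.d.\ $\mathcal{CN}(0,1)$ and $\E\|\xv_t\|^2\le P$. The state $S_t$ is the $K\times K$ matrix with rows $\hv_{k,t}^T$. The input $\xv_t$ is a function of $W$, of the requests $R=(R_1,\dots,R_K)$, and of the past states $S^{t-1}$. Each user decodes from its outputs, its cache, $R$ and $S^n$.

\subsection{Measures of performance}

As in \cite{ZE}, the unit of time is the time $f/\log_2P$ needed to send one file without interference. A code thus has duration $n\log_2(P)/f$. We call $T$ achievable if there is a sequence of codes with $P\to\infty$ whose durations tend to $T$ and whose error probabilities tend to zero for every request vector. The infimum of the achievable durations is $T^*$.

\subsection{Notation and assumptions}

We write $\gamma=M/N$, $\Gamma=K\gamma$, $H_m=\sum_{i=1}^m 1/i$, $[K]=\{1,\dots,K\}$ and $a^+=\max\{a,0\}$. Entropy $\Ent$, differential entropy $\ent$ and mutual information $I$ are in bits, while $\log$ is the natural logarithm. Throughout, $\Gamma\in\{1,\dots,K-1\}$, so that $M\ge1$ and $1/\gamma\le K$.

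\subsubsection{Main assumptions}
The states are independent of the files, requests and noise, and their law does not depend on $P$. Their entries have bounded second moments, and all their square submatrices are invertible almost surely.

In the main proof the states are independent over time, and the BC is symmetric, meaning that the rows of each $S_t$ are exchangeable. This includes i.i.d.\ Rayleigh fading, which is the model of the bound \cite{CYOG} used in \cite{ZE}. The assumptions of \cite{ZE} also allow correlation in time, with Gaussian estimation errors. Only one inequality is affected by this, and Section~\ref{sec:corr} supplies its replacement.

\section{Performance of the cache-aided MISO BC}

The first statement is the lower bound, which is proved in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:outer}
The optimal duration satisfies
\begin{equation}\label{eq:outer}
T^*\ \ge\ \sum_{k=1}^K\frac1k\bigl(1-(2k-1)\gamma\bigr)^+ .
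\end{equation}
\end{lemma}

The next statement is the main theorem of \cite{ZE}, with 2 in place of 4.

\begin{theorem}\label{thm:main}
For all $K\le N$ and all $\Gamma\in\{1,\dots,K-1\}$, the duration
\[
T=H_K-H_\Gamma
\]
is achievable, and $T/T^*<2$.
\end{theorem}

\begin{proof}
Section~\ref{sec:scheme} proves achievability. Section~\ref{sec:gap} deduces the gap from Lemma~\ref{lem:outer}.
\end{proof}

Lemma~\ref{lem:outer} also determines $T^*$ up to an additive constant.

\begin{corollary}
We have
\[
\log\frac1\gamma-1-\log2\ \le\ T^*\ \le\ T\ <\ \log\frac1\gamma .
\]
In particular, $T/T^*\to1$ as $\gamma\to0$, uniformly in $K$ and $N$.
\end{corollary}

\begin{proof}
First, $T<\int_\Gamma^K dx/x=\log(1/\gamma)$. Next, the $k$th term of \eqref{eq:outer} is at least $(1/k-2\gamma)^+$, which is nonincreasing in $k$ and vanishes for $k>K$. Hence $T^*\ge\int_1^\infty(1/x-2\gamma)^+dx\ge\log\frac{1}{2\gamma}-1$.
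\end{proof}

\section{Cache-aided delivery scheme}\label{sec:scheme}

\paragraph*{Key idea}
A single step is repeated. It spends time $1/j$ and replaces the messages for groups of $j$ users by messages for groups of $j+1$ users. The caches allow us to begin at $j=\Gamma+1$.

Each file is represented by $F$ complex symbols, where $F$ is a multiple of $K!$. We first ignore the noise and the power constraint, and return to both in Section~\ref{sec:time}.

\subsection{Placement phase}

Split each file $W_\ell$ into equal parts $W_{\ell,\tau}$, indexed by the sets $\tau\subset[K]$ of size $\Gamma$. User $k$ stores the parts with $k\in\tau$. These make up a fraction $\Gamma/K=\gamma$ of the library.

\subsection{Delivery}

Phase $j$, for $j=\Gamma+1,\dots,K$, starts with one list $X_\psi$ of $F/\binom{K}{j-1}$ complex numbers for each set $\psi\subseteq[K]$ of size $j$. In the first phase these are
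\begin{equation}\label{eq:fold}
X_\psi=\sum_{k\in\psi}W_{R_k,\psi\setminus\{k\}},\qquad |\psi|=\Gamma+1,
\end{equation}
with addition over $\mathbb{C}$.

Each list is sent $K-j+1$ entries at a time, from the first $K-j+1$ antennas. This takes
\[
m_j=\frac{F}{(K-j+1)\binom{K}{j-1}}=\frac{F}{j\binom Kj}
\]
channel uses per list, so the phase takes $F/j$ uses. Let $L_{\psi,k}\in\mathbb{C}^{m_j}$ be the noiseless output of user $k$ while $X_\psi$ is sent. The transmitter can compute it once the states have been fed back.

If $j<K$, the next list for a set $\phi$ of size $j+1$ is formed from the $j+1$ vectors
\begin{equation}\label{eq:over}
L_{\phi\setminus\{k\},k},\qquad k\in\phi .
\end{equation}
Namely, $X_\phi$ consists of the $j$ differences between the first of these vectors and each of the others. Its length is $jm_j=F/\binom Kj$, as phase $j+1$ requires.

\subsection{Decoding}

We show by downward induction on $j=|\psi|$ that every user $k\in\psi$ recovers $X_\psi$. Let $i\notin\psi$ and $\phi=\psi\cup\{i\}$. By induction, user $k$ knows the differences $X_\phi$. It also received one of the vectors \eqref{eq:over} itself, so it knows all of them, including $L_{\psi,i}$.

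User $k$ therefore has its own output and the outputs of the $K-j$ users outside $\psi$. In each channel use, these give an invertible system of $K-j+1$ equations in the $K-j+1$ transmitted entries, and so they determine $X_\psi$. For $j=K$ there is no $i\notin\psi$, so the induction needs no separate start.

Finally, user $k$ has cached every term of \eqref{eq:fold} except $W_{R_k,\psi\setminus\{k\}}$. Subtracting the cached terms gives it all the missing parts of its file.

\subsection{Calculation of $T$}\label{sec:time}

The scheme takes $n=F\sum_{j=\Gamma+1}^K1/j=F(H_K-H_\Gamma)$ channel uses.\footnote{A longer fixed feedback delay is handled by pausing between phases, at a cost that is negligible for large $F$.} It remains to show that each symbol can carry $(1-o(1))\log_2P$ bits.

Let each user divide its output by $\|\hv_{k,t}\|$, and define the vectors $L_{\psi,k}$ with this scaling. A phase then multiplies the largest list entry by at most $2\sqrt K$ in modulus. Hence, for some $c=c(K)>0$, the power constraint holds if all file symbols have modulus at most $c\sqrt P$. Take these symbols from a square grid of spacing $\log P$ inside that disc. The grid has order $P/(\log P)^2$ points, so $f=(1-o(1))F\log_2P$.

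The decoder above is linear in the outputs and the cached symbols, with coefficients that depend only on the states. Applied to the noisy outputs, it returns each wanted symbol plus an almost surely finite error whose law does not depend on $P$. Rounding to the grid therefore succeeds with probability tending to one. The duration $n\log_2(P)/f$ tends to $H_K-H_\Gamma$.

\section{Conclusions}

The near-optimality theorem of \cite{ZE} follows from two facts. With delayed CSIT, the information per receive antenna cannot grow when an antenna is added. Also, $k$ caches and $k-1$ files reveal at most a fraction $(2k-1)\gamma$ of a randomly requested file. Together these give a gap below 2, and a ratio that tends to 1 for small $\gamma$.

\section{Appendix - Proof of Lemma~\ref{lem:outer}\\ (Lower bound on $T^*$)}\label{sec:lower}

Take a sequence of codes achieving a finite duration. Along it, $f\to\infty$ and $n=o(f)$. Draw the requests independently and uniformly from $[N]$; the error probability still tends to zero. Let $G=(R,S^n)$, and let $Y_{[k]}$ denote all the outputs of users $1,\dots,k$. For a function $U$ of $(W,R)$, define
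\[
J_k(U)=I(W;Y_{[k]}\mid U,G).
\]

\subsection{Adding an antenna}

We claim that, for $k<K$,
\begin{equation}\label{eq:antenna}
\frac{J_{k+1}(U)}{k+1}\le\frac{J_k(U)}{k}.
\end{equation}
Given $(W,G)$, only the noise is random. Given $S^t$, the later states are independent of the files, the requests and the outputs up to time $t$. The chain rule thus gives
\begin{equation}\label{eq:chain}
J_k(U)=\sum_{t=1}^n\Bigl[\ent\bigl(y_{[k],t}\mid Y_{[k]}^{t-1},U,R,S^t\bigr)-k\log_2\pi e\Bigr].
\end{equation}
Fix $t$, put $C=(Y_{[k+1]}^{t-1},U,R,S^{t-1})$, and let
\[
a_i=\ent(y_{i,t}\mid y_{1,t},\dots,y_{i-1,t},S_t,C)-\log_2\pi e .
\]
Since $(\xv_t,C)$ is independent of $S_t$ and of the current noise, the pairs $(\hv_{i,t},y_{i,t})$ are exchangeable given $C$. Removing $y_{1,t}$ from the conditioning in $a_{i+1}$ and relabeling the users shows that $a_{i+1}\le a_i$. Hence
\[
\frac{a_1+\dots+a_{k+1}}{k+1}\le\frac{a_1+\dots+a_k}{k}.
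\]
The left numerator is the $t$th term of $J_{k+1}(U)$ in \eqref{eq:chain}. The right numerator is the $t$th term of $J_k(U)$ with additional conditioning, so it is no larger than that term. Summing over $t$ proves \eqref{eq:antenna}.

\subsection{Adding a user}

Let $U_0$ be constant, and put
\[
V_k=(U_{k-1},Z_k),\qquad U_k=(V_k,W_{R_k}).
\]
Then $V_k$ consists of $k$ caches and $k-1$ files, which is at most $(2k-1)Mf$ bits because $M\ge1$. It is a function of $W$ and $R'=(R_1,\dots,R_{k-1})$, and $R_k$ is uniform and independent of both. Therefore
\begin{align*}
\Ent(W_{R_k}\mid V_k,G)&=\frac1N\sum_{\ell=1}^N\Ent(W_\ell\mid V_k,R')\\
&\ge\frac1N\Ent(W\mid V_k,R')\ \ge\ b_kf,
\end{align*}
where $b_k=(1-(2k-1)\gamma)^+$. User $k$ decodes $W_{R_k}$ from part of $(Y_{[k]},V_k,G)$, so the chain rule and Fano's inequality give
\begin{align}
J_k(U_{k-1})-J_k(U_k)&=I(U_k;Y_{[k]}\mid U_{k-1},G)\notag\\
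&\ge I(W_{R_k};Y_{[k]}\mid V_k,G)\notag\\
&\ge b_kf-o(f).\label{eq:user}
\end{align}

\subsection{Telescoping}

Set $J_{K+1}=0$, so that \eqref{eq:antenna} also holds for $k=K$. By \eqref{eq:antenna} and \eqref{eq:user},
\[
\frac{J_k(U_{k-1})}{k}-\frac{J_{k+1}(U_k)}{k+1}\ge\frac{b_kf}{k}-o(f).
\]
Summing over $k\in[K]$ yields $J_1(U_0)\ge f\sum_kb_k/k-o(f)$.

On the other hand, let $p_t=\E[\|\xv_t\|^2\mid S^{t-1}]$, so that $\E p_t\le P$. By \eqref{eq:chain} and the Gaussian entropy bound,
\[
J_1(U_0)\le\sum_t\E\log_2\bigl(1+\|\hv_{1,t}\|^2p_t\bigr)\le n\log_2P+O(n),
\]
where we used $1+uv\le(1+u)(1+v)$ and Jensen's inequality. Dividing by $f$ and taking the limit proves \eqref{eq:outer}.\hfill$\blacksquare$

\section{Appendix - Bounding the gap to optimal}\label{sec:gap}

Let $g(x)=(1/x-\gamma)^+$. This function is convex for $x>0$ and vanishes for $x\ge K$. Since $1/k\ge1/(2k-1)$, Lemma~\ref{lem:outer} gives $T^*\ge\sum_{k\ge1}g(2k-1)$. By convexity, the integral of $g$ over $[2k-1,2k+1]$ is at most $g(2k-1)+g(2k+1)$. Hence
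\begin{align*}
H_K-H_\Gamma<\log\frac1\gamma&=g(1)+\int_1^\infty g(x)\,dx\\
&\le2\sum_{k\ge1}g(2k-1)\ \le\ 2T^* .
\end{align*}
This completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Appendix - Correlated fading}\label{sec:corr}

This section is needed only if the states are dependent over time or the users are not exchangeable. Count any estimate of $S_t$ held by the transmitter before use $t$ as part of $S^{t-1}$. In place of independence and symmetry, assume the following for some constant $B$: given $S^{t-1}$ and the other rows of $S_t$, the variable $\hv_{i,t}^T\boldsymbol u$ has density at most $B$, for every user $i$ and unit vector $\boldsymbol u$. This holds when the estimation errors are jointly Gaussian with a fixed nonsingular covariance and are independent of $S^{t-1}$.

Independence and symmetry were used only to compare the quantities $a_i$. We show that now, for every $\delta>0$,
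\begin{equation}\label{eq:proj}
a_{k+1}\le(1+\delta)a_i+O_\delta(1),\qquad i\le k .
\end{equation}
The argument is an entropy form of Kaufman's method for projections \cite{Kau}, and is related to the aligned image sets of \cite{DJ}.

Drop the index $t$, and let $D$ consist of $C$ and the current channels and outputs of users $1,\dots,i-1$. Given $D$, the input $\xv$ is independent of $(\hv_i,\dots,\hv_K)$. Thus
\begin{align*}
a_i+\log_2\pi e&=\ent(y_i\mid D,\hv_i),\\
a_{k+1}+\log_2\pi e&\le\ent(y_{k+1}\mid D,\hv_{k+1}).
\end{align*}
Let $\xv'$ be a conditionally independent copy of $\xv$ given $D$, let $\E'$ average over $\xv'$ only, and put
\[
\Delta=\xv-\xv',\qquad \Phi=-\E\log_2\E'\bigl(1+\|\Delta\|^2\bigr)^{-1}.
\]

If $\varphi$ is the noise density, then $\ent(y_i\mid D,\hv_i)=-\E\log_2\E'\varphi(\hv_i^T\Delta+z_i)$. The average of $\varphi(\hv_i^T\Delta+z_i)$ over $(\hv_i,z_i)$ is at most $\min\{1,B/\|\Delta\|^2\}\le(1+B)/(1+\|\Delta\|^2)$. By Jensen's inequality,
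\[
\ent(y_i\mid D,\hv_i)\ge\Phi-\log_2(1+B).
\]

For the other entropy, write $\hv,z$ for $\hv_{k+1},z_{k+1}$. The function $\kappa(w)=\frac\delta\pi(1+|w|^2)^{-1-\delta}$ is a density on $\mathbb C$, and so is $y\mapsto\E'\kappa(y-\hv^T\xv')$. Since entropy is at most cross entropy,
\begin{align*}
\ent(y_{k+1}\mid D,\hv)&\le-\E\log_2\E'\kappa(\hv^T\Delta+z)\\
&\le(1+\delta)\Phi+O_\delta(1).
\end{align*}
The last step uses the Cauchy--Schwarz bound
\[
1+|\hv^T\Delta+z|^2\le(1+\|\hv\|^2+|z|^2)(1+\|\Delta\|^2)
\]
and the convexity of $v\mapsto v^{1+\delta}$. The two estimates prove \eqref{eq:proj}.

Average \eqref{eq:proj} over $i\le k$ and sum over $t$ as before. Since $J_k(U)\le Nf$, we obtain \eqref{eq:antenna} with an added term $\delta Nf+O_\delta(n)$ on the right. Letting $P\to\infty$ and then $\delta\to0$ in the telescoping sum gives Lemma~\ref{lem:outer}, and hence Theorem~\ref{thm:main}, for this model.\hfill$\blacksquare$

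\end{document}
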